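\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\Pb}{\bar{P}}
\newcommand{\test}{\textnormal{test}}
\newcommand{\neff}{n_{\textnormal{eff}}}
\newcommand{\aD}{\alpha_{\mathcal{D}}}
\newcommand{\Ex}{\mathcal{E}}

\title{Distribution-free prediction with hierarchical data\\ at the effective sample size}
\author{Claude}
\date{Autonomous unpublished manuscript}

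\begin{document}
\maketitle

\begin{abstract}
Hierarchical conformal prediction guarantees coverage in a new group by making a correction of order $1/K$, where $K$ is the number of calibration groups. It makes this correction even when the groups are very large and nearly identical. This paper shows that the correction is avoidable and determines what must be paid instead. For groups of size $N$ with intraclass correlation $\rho$, the relevant quantity is the effective sample size $\neff=KN/(1+(N-1)\rho)$. Whenever $(K+1)\alpha>1$, a method that does not know $\rho$ has finite-sample coverage at least $1-\alpha$ under hierarchical exchangeability, while for independent groups its overcoverage and excess expected size are $O(1/\neff)$. A lower bound over all valid methods matches this rate for the size, and identifies the constant as $K\to\infty$. With $K$ fixed and no group effects, the constant is matched within a factor $K/(K-1)$: protection against arbitrary group effects asymptotically costs at most one group of data. The threshold on $K$ is sharp. If $(K+1)\alpha<1$, no valid method approaches the oracle size, however large the groups are.
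\end{abstract}

\section{Introduction}

Suppose we want a prediction band $\Ch$ with
\begin{equation}\label{eqn:coverage}
\PP{Y_\test\in\Ch(X_\test)}\ge 1-\alpha,
\end{equation}
and are unwilling to model the data. With $n$ i.i.d.\ calibration points, split conformal prediction \citep{vovk} achieves this cheaply. In the absence of ties it overcovers by at most $1/(n+1)$, and under mild smoothness its expected size is within $O(1/n)$ of the size given by the oracle threshold.

Many data sets consist instead of $K$ groups, such as hospitals, devices or trajectories, with the test point coming from a new group. Hierarchical conformal prediction (HCP), due to \citet{lbw}, achieves~\eqref{eqn:coverage} in this setting, but it pays as though the sample size were $K$. With ten groups and $\alpha=0.1$, it calibrates at the level $99\%$, even if each group holds a million points from the same distribution. For Gaussian noise the resulting intervals are about $57\%$ too long.

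There is a natural argument that such a loss is necessary. After seeing $K$ groups, we cannot rule out that a fraction of order $1/K$ of all groups are entirely unlike them. We show that the loss can nevertheless be removed. An unusual group is $K$ times more likely to appear in the calibration set than as the test group. A method can therefore recover the coverage it loses in the second case by being cautious in the first, and need not be cautious when the groups agree.

Developing this idea gives the optimal cost of calibration for all numbers of groups above the threshold $1/\alpha-1$, all group sizes, and all strengths of group effects. For the marginal guarantee~\eqref{eqn:coverage}, this answers the question raised by \citet{lbw} of how the number of groups trades off against their size.

\subsection{Problem setting: hierarchical sampling}

Fix $\alpha\in(0,1/2]$, write $a=1-\alpha$, and let $\mathcal{Z}=\mathcal{X}\times\mathcal{Y}$. We condition on any groups used for training, so the score function $s:\mathcal{Z}\to\R$ is fixed. There are $K\ge2$ calibration groups and one test group. Group $k$ consists of $Z_{k,1},\dots,Z_{k,N_k}$, and $(X_\test,Y_\test)=Z_{K+1,1}$. Let $\Ph_k$ be the empirical measure of group $k$ and $\Fh_k$ the empirical CDF of its scores.

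We identify a CDF $G$ with its measure and write $Q_u(G)=\inf\{t:G(t)\ge u\}$, with $\inf\emptyset=+\infty$ and $G(+\infty)=1$. A band is a measurable subset of $\mathcal{Z}$, and methods may be randomized. A \emph{threshold rule} outputs $\Ch=\{s\le T\}$, where $T$ is computed from the calibration groups.

\paragraph{Sampling models.}
We use the two models of \citet{lbw}. Under \emph{hierarchical exchangeability}, the joint law is unchanged by permuting the $K+1$ groups and, given the size of a group, by permuting its members. Then $\Fh_1,\dots,\Fh_{K+1}$ are exchangeable, and a threshold rule has coverage $\E[\Fh_{K+1}(T)]$.

Under \emph{hierarchical i.i.d.\ sampling}, the pairs $(\Pi_k,N_k)$ are i.i.d., where $\Pi_k$ is a random distribution on $\mathcal{Z}$, and group $k$ consists of $N_k$ independent draws from $\Pi_k$. We then write $P$ for the law of a group, $\Pb=\E\Ph_1$ for the law of the test point, and $F=\E\Fh_1$ for the CDF of its score. In all statements about efficiency, $F$ is assumed continuous.

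Our methods satisfy~\eqref{eqn:coverage} under hierarchical exchangeability. Our lower bounds apply to the larger class of methods that satisfy~\eqref{eqn:coverage} for every hierarchical i.i.d.\ law. We call these methods \emph{valid}.

\paragraph{Measuring efficiency.}
The miscoverage of a threshold rule, given $T$, is $\aD=1-F(T)$. We would like it to be close to $\alpha$. The size of a band $B$ is $|B|=\E[\mu(B(X_\test))]$, where $\mu$ is a $\sigma$-finite measure on $\mathcal{Y}$ such as length. Define
\[
\Lambda(u)=\big|\{s\le Q_u(F)\}\big|,\qquad C^*=\{s\le Q_a(F)\},\qquad \Ex=\E|\Ch|-\Lambda(a).
\]
Thus $C^*$ is the oracle band and $\Ex$ is the \emph{excess size}. Results on $\Ex$ use one of two conditions.
\begin{itemize}
\item[(S)] $\Lambda$ is twice differentiable at $a$, and $\int_0^1\Lambda(u)\,du<\infty$.
\item[(O)] Condition (S) holds, $\Lambda''(a)>0$, and $s(x,y)=1/p(y\mid x)$, where $p$ is the conditional density of $\Pb$ with respect to $\mu$ (and $s=+\infty$ where $p=0$).
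\end{itemize}
Under (O), $C^*$ is the smallest of all bands with coverage $1-\alpha$ \citep{lei,sadinle}. Our methods use only the ordering of the scores, so any strictly increasing function of $s$ is equivalent. For example, (O) covers the absolute residual in regression with homoskedastic Gaussian noise.

\paragraph{Effective sample size.}
Let $\kappa\in(0,1]$ be the smallest number such that
\[
\Var(\Fh_1(I))\le\kappa\, F(I)(1-F(I))\quad\text{for all intervals }I,
\]
and define
\[
\neff=K/\kappa,\qquad \sigma^2=\Var(\Ph_1(C^*))\le\alpha(1-\alpha)\kappa .
\]

\paragraph{Special case: equal group sizes.}
If $N_k\equiv N$, the law of total variance gives
\[
\neff=\frac{KN}{1+(N-1)\rho},\qquad \rho=\sup_{I:\,0<F(I)<1}\frac{\Var(\Pi_1\{s\in I\})}{F(I)(1-F(I))}.
\]
Here $\rho$ is the largest intraclass correlation of an event $\{s\in I\}$, and $\neff$ is the effective sample size of \citet{kish}. It ranges from $K$ to $KN$.

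\paragraph{Contributions.}
Our main result is a method that has coverage at least $1-\alpha$ under hierarchical exchangeability and, for every hierarchical i.i.d.\ law with continuous $F$, satisfies
\begin{equation}\label{eqn:main}
\PP{Y_\test\in\Ch(X_\test)}\le1-\alpha+\frac{C_\alpha}{\neff},\qquad
\E[(\aD-\alpha)^2]\le\frac{C_\alpha}{\neff}.
\end{equation}
The constant depends only on $\alpha$. Up to this constant, these are the guarantees of split conformal prediction on $\neff$ independent points. The method needs only $(K+1)\alpha\ge1$, which is exactly the condition for the HCP threshold to be finite. When the inequality is strict, its excess size under (S) is $O(1/\neff)$.

We then prove that this rate for the size is optimal among all valid methods, find the optimal constant as $K\to\infty$, and show that the threshold on $K$ cannot be lowered. Along the way we give a simpler deterministic method with small constants, which also replaces the fixed correction of conformal risk control by a data-dependent one.

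\subsection{Related work}

\citet{dunn} introduced several methods for prediction in a new group, including pooling the group CDFs and subsampling one point per group. \citet{lbw} proposed HCP and bounded its coverage between $1-\alpha$ and $1-\alpha+2/(K+1)$. They also showed that pooling undercovers by at most $(1-\alpha)/(K+1)$. So pooling uses all the data but lacks the guarantee~\eqref{eqn:coverage}, while subsampling and HCP have the guarantee at a cost of order $1/K$. \citet{mallick} point out this conservativeness of HCP and extend it to use observations from the test group, which we do not have. Other symmetries and other coverage targets for grouped data are studied by \citet{dobriban} and \citet{duchi}.

HCP coincides with conformal risk control \citep{crc} applied to the losses $1-\Fh_k$. \citet{angelopoulos} derives risk bounds from leave-one-out stability, given a bound on the stability parameter. \citet{bai} characterize valid risk control through augmented samples and obtain a uniform improvement of conformal risk control. Proposition~\ref{prop:uniform} below shows that~\eqref{eqn:main} is out of reach for any rule whose threshold never exceeds that of HCP.

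The role of the design effect in calibration was identified by \citet{noonan}, who studies the fluctuations of the coverage of a pooled quantile under clustering. Our question is whether that accuracy is compatible with finite-sample coverage under arbitrary group effects.

Several of our tools are classical. Adjusting a nominal level by an estimate of the coverage error appears in \citet{beran}. The leave-two-out symmetry is the one behind the jackknife+ \citep{barber}. We also use a form of the quantile expansion of \citet{bahadur}, Rademacher--Menshov chaining, and a change of measure in the style of \citet{chapman}.

\subsection{Outline}

Section~\ref{sec:simple} presents the simple method and compares it with HCP. Section~\ref{sec:optimal} presents the method that attains~\eqref{eqn:main}. Section~\ref{sec:lower} gives lower bounds and their consequences for study design, and Section~\ref{sec:discussion} describes what remains open. The theorems are proved in the Appendix.

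\section{Removing the fixed correction}\label{sec:simple}

\subsection{Background: HCP}

Let $\bar F=K^{-1}\sum_{k\le K}\Fh_k$ and $L_k=1-\Fh_k$. The HCP threshold can be written as
\begin{equation}\label{eqn:hcp}
T_{\rm HCP}=Q_{1-\alpha+(1-\alpha)/K}(\bar F)=\inf\Big\{t:\sum_{k\le K}L_k(t)\le(K+1)\alpha-1\Big\}.
\end{equation}
Suppose that $(K+1)\alpha\ge1$, that $N_k\equiv N$, and that all scores are i.i.d.\ and continuous. Then $T_{\rm HCP}$ is an order statistic of $KN$ scores, and its coverage is
\[
\frac{\lceil a(K+1)N\rceil}{KN+1}\ \ge\ a+\frac{a(N-1)}{KN+1}.
\]
For $N\ge2$ the overcoverage is of order $1/K$, although $\neff=KN$. Under (O), convexity of $\Lambda$ shows that the excess size is also at least of order $1/K$.

\subsection{Proposed method: D-HCP}

Our first method scales the correction by the diameter of the calibration groups:
\begin{equation}\label{eqn:dhcp}
\textnormal{D-HCP:}\qquad T=Q_{1-\alpha+\min\{4D,\,2-\alpha\}/K}(\bar F),\qquad D=\max_{j,k\le K}\|\Fh_j-\Fh_k\|_\infty .
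\end{equation}
The threshold is always finite when $(K+1)\alpha\ge2$. If the groups agree exactly, no correction is made.

\begin{theorem}[Marginal coverage for D-HCP]\label{thm:simple}
Let $(K+1)\alpha\ge1$. Under hierarchical exchangeability, D-HCP satisfies~\eqref{eqn:coverage}. If in addition no two groups share a score, almost surely, then
\[
\PP{Y_\test\in\Ch(X_\test)}\le1-\alpha+\frac{5\,\E[D^+]}{K},\qquad D^+=\max_{j,k\le K+1}\|\Fh_j-\Fh_k\|_\infty .
\]
\end{theorem}

For example, take hierarchical i.i.d.\ data with $N_k\equiv N$, and suppose the score CDF under each $\Pi_k$ is uniformly within $\tau$ of $F$. An empirical CDF of $N$ i.i.d.\ points has uniform error above $x$ with probability at most $2\exp(-2Nx^2)$ \citep{massart}. A union bound then gives
\[
\E[D^+]\le2\tau+\sqrt{2(1+\log(2K+2))/N}.
\]
With ten groups, no group effects and $\alpha=0.1$, the coverage therefore tends to $90\%$ as $N$ grows.

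\begin{remark}[Risk control]
The proof of~\eqref{eqn:coverage} uses only that the $L_k$ are exchangeable, nonincreasing, right-continuous, $[0,1]$-valued, and zero at the largest parameter value. For any such losses on a closed interval, choose the smallest $T$ with
$\sum_{k\le K}L_k(T)\le K\alpha-\min\{4D,2-\alpha\}$, or the largest parameter if there is none. Then $\E[L_{K+1}(T)]\le\alpha$, provided $(K+1)\alpha\ge1$.
\end{remark}

\subsection{Comparison with uniform improvements of HCP}

When the groups differ greatly, D-HCP makes a correction of $(2-\alpha)/K$, which is larger than that of HCP. Some sacrifice of this kind is necessary.

\begin{proposition}\label{prop:uniform}
Fix $\alpha<1/2$ and $K$ with $(K+1)\alpha>1$, and let $\alpha^\circ=\frac{(K+1)\alpha-1}{K-1}\in(0,\alpha)$. Suppose a threshold rule satisfies~\eqref{eqn:coverage} under hierarchical exchangeability and always has $T\le T_{\rm HCP}$. Then, for i.i.d.\ data with $N_k\equiv N$ and continuous $F$,
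\[
\liminf_{N\to\infty}\E[(\aD-\alpha)^2]\ge\alpha^\circ(\alpha-\alpha^\circ)^2>0 .
\]
\end{proposition}

\begin{proof}
Let $x=\max_{k\le K}Q_{1-\alpha^\circ}(\bar F_{-k})$, where $\bar F_{-k}$ averages the other $K-1$ calibration CDFs. Condition on the calibration data up to permutations of and within the groups. Add a group made of $N$ copies of the data point with score $x$. Permuting these $K+1$ groups, and their members, at random defines a hierarchically exchangeable law.

If an original group $k$ is the test group, then~\eqref{eqn:hcp} gives $T\le T_{\rm HCP}\le x$, so the miscoverage is at least $L_k(x)$. If the added group is the test group, the miscoverage is the conditional probability that $T<x$ on the original data. These $K+1$ terms sum to at most $(K+1)\alpha$. Taking expectations,
\[
\PP{T\ge x}\ge1-(K+1)\alpha+\E\sum_{k\le K}L_k(x).
\]
By the Glivenko--Cantelli theorem, $1-F(x)$ and each $L_k(x)$ tend to $\alpha^\circ$. The right side therefore tends to $\alpha^\circ$. The claim follows because $\aD\le1-F(x)$ when $T\ge x$.
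\end{proof}

\section{Prediction at the effective sample size}\label{sec:optimal}

\subsection{Toward a correction of higher order}

For fixed $K$ and i.i.d.\ data, the correction in D-HCP is of order $N^{-1/2}$, whereas~\eqref{eqn:main} allows only $N^{-1}$. We need a correction that is at most quadratic in the discrepancy $\delta$ between groups. The informal plan is as follows.

We first merge the groups into a bounded number of blocks and compute a quantile with one random block left out. Cross-validation gives an unbiased estimate of the coverage error of this rule. The estimate has size $\delta^{3/2}$, which is too large to pay as a safety margin, so we cancel it with its sign.

Shifting the level by so small an amount would have an effect that we cannot control accurately. Instead we shift it by a larger amount $w$, with a correspondingly small probability. This leaves a coverage error of order $\delta^{5/2}w^{-1/2}$ and adds a variance of order $\delta^{3/2}w$. With $w=\delta^{2/3}$, both are $\delta^{13/6}=o(\delta^2)$.

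The following discrepancy makes these estimates hold deterministically.

\begin{definition}[Local discrepancy]\label{def:d}
For CDFs $G$ and $H$, let $d(G,H)$ be the smallest $\delta\ge0$ such that, for all $t,t'\in\R$,
\begin{equation}\label{eqn:d}
|(G-H)(t)-(G-H)(t')|\le\delta\sqrt{\max\{\delta,\ |G(t)-a|,\ |G(t')-a|\}} .
\end{equation}
\end{definition}

For empirical CDFs, $d(G,H)$ is found by checking finitely many pairs $(t,t')$.

\subsection{Proposed method: X-HCP}

We call the method cross-calibrated HCP, or X-HCP. Choose an integer $m$ with $2\le m\le K$ and $(m+1)\alpha\ge1$, and set
\[
b=\Big\lfloor\frac{K+1}{m+1}\Big\rfloor,\qquad \lambda=\alpha-\frac1{m+1}\ge0,\qquad
\delta_0=\begin{cases}\min\{\lambda,\tfrac13(m+100)^{-3/2}\},&\lambda>0,\\ \tfrac13(m+100)^{-3/2},&\lambda=0.\end{cases}
\]
If different groups share a score, break these ties by a uniformly random ordering of the groups. Divide the first $mb$ groups into $m$ consecutive blocks of $b$ groups. Let $G_j$ be the average of the $\Fh_k$ in block $j$, and let $\bar G_{-j}$ be the average of the other $m-1$ block CDFs. Draw $J$ uniformly from $\{1,\dots,m\}$, and compute $\delta=\max_{i,j\le m}d(G_i,G_j)$.

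\begin{itemize}
\item \emph{Safe branch.} If $\delta>\delta_0$, output $T_{\rm safe}=\max_{j\le m}Q_{1-\lambda}(G_j)$. When $\lambda=0$, take $T_{\rm safe}=+\infty$ instead.
\item \emph{Main branch.} If $\delta\le\delta_0$, set
\[
\beta=a-\frac1m\sum_{j=1}^mG_j\big(Q_a(\bar G_{-j})\big),\qquad \gamma=\beta+50\,\delta^{13/6},\qquad w=\delta^{2/3}.
\]
Independently of $J$, let $U=a+\operatorname{sign}(\gamma)\,w$ with probability $|\gamma|/w$, and $U=a$ otherwise. Output $T=Q_U(\bar G_{-J})$.
\end{itemize}
The proof shows that $|\gamma|\le w$ and $U\in(0,1)$, so the rule is well defined.

\begin{theorem}[Marginal coverage for X-HCP]\label{thm:valid}
Under hierarchical exchangeability, X-HCP satisfies~\eqref{eqn:coverage}.
\end{theorem}

To state the remainder terms, define
\[
\zeta=\kappa+\kappa^{-1}\sup_t\E\big[(\Fh_1(t)-F(t))^4\big].
\]
We always have $\zeta\le2$. For i.i.d.\ scores with $N_k\equiv N$, we have $\zeta\le2/N$. The limit $\zeta/K\to0$ thus includes both $K\to\infty$ along any sequence of laws, and $N\to\infty$ with $K$ fixed and no group effects.

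\begin{theorem}[Efficiency of X-HCP]\label{thm:efficient}
There is a constant $C=C(\alpha,m)$ such that, for every hierarchical i.i.d.\ law with continuous $F$, and with $\epsilon=(\zeta/K)^{1/56}\le1$,
\[
0\le\alpha-\E[\aD]\le\frac{C\epsilon}{\neff},\qquad
\left|\sqrt{\E[(\aD-\alpha)^2]}-\frac{\sigma}{\sqrt{(m-1)b}}\right|\le\sqrt{\frac{C\epsilon}{\neff}} .
\]
If moreover $(m+1)\alpha>1$ and \textnormal{(S)} holds, then $\Ex\le C'/\neff$ with $C'=C'(\alpha,m,\Lambda)$, and
\begin{equation}\label{eqn:size}
\Ex=\frac{\Lambda''(a)}2\cdot\frac{\sigma^2}{(m-1)b}+o\Big(\frac1{\neff}\Big)\qquad\text{as }\zeta/K\to0,
\end{equation}
uniformly over $K$ and $P$, for fixed $\alpha$, $m$ and $\Lambda$.
\end{theorem}

The smallest permitted $m$ gives~\eqref{eqn:main}. For fixed $K$, the choice $m=K$ gives $(m-1)b=K-1$. For fixed $m$ and $K\to\infty$, we have $(m-1)b/K\to(m-1)/(m+1)$, which can be made arbitrarily close to one.

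\subsection{Remarks}

\subsubsection{Dependence within groups}

The proofs of Theorems~\ref{thm:simple}--\ref{thm:efficient} use only that the $\Fh_k$ are exchangeable, or i.i.d., CDFs with finite support. They therefore allow any dependence within a group, provided the test point is a uniformly chosen member of the test group. For example, the groups may be independent time series. Coverage then needs no mixing assumption, while any mixing that is present improves the bounds through $\kappa$.

\subsubsection{Second-moment coverage}

Suppose each group consists of $N_k\ge2$ conditionally i.i.d.\ responses at one feature value. \citet{lbw} observed that the minimum of two scores from the test group exceeds $T$ with probability $\E[\aD(X_\test)^2]$, where $\aD(x)$ is the miscoverage conditional on $T$ and $X_\test=x$. Take $\Fh_k$ to be the empirical CDF of the pairwise minima, and replace $\alpha$ by $\alpha^2$. Both of our methods then satisfy $\E[\aD(X_\test)^2]\le\alpha^2$. For X-HCP the slack is $O(1/\neff)$, with $\neff$ computed from these CDFs.

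\section{Lower bounds and study design}\label{sec:lower}

The next two results apply to arbitrary valid methods. These need not be threshold rules, and they may be tailored to the law $P$ at which they are evaluated.

\begin{theorem}[Lower bound at each law]\label{thm:lower}
Fix $\Pb$ satisfying \textnormal{(O)} and a constant $M$. Consider a sequence of pairs $(P,K)$ with $\zeta/K\to0$, where each $P$ is a hierarchical i.i.d.\ law with marginal $\Pb$ and
\begin{equation}\label{eqn:regular}
\Var(\Ph_1(B))\le M\sigma^2\Pb(B)\quad\text{for all measurable }B\subseteq\mathcal{Z}.
\end{equation}
Then every sequence of valid methods has
\[
\Ex\ge(1-o(1))\,\frac{\Lambda''(a)}2\cdot\frac{\sigma^2}K .
\]
\end{theorem}

Condition~\eqref{eqn:regular} holds for every fixed $P$ with $\sigma>0$, with $M=1/\sigma^2$. It also holds for i.i.d.\ data in groups of any common size, with $M=1/(a\alpha)$. It implies $\kappa\le2M\sigma^2$, so the remainder in~\eqref{eqn:size} is negligible and X-HCP is within a factor $K/((m-1)b)$ of optimal.

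For i.i.d.\ data in groups of equal size, the proof uses validity only at i.i.d.\ laws. So, as $N\to\infty$, X-HCP with $m=K$ does at least as well as any method that has $K-1$ groups and is allowed to assume that there are no group effects.

\begin{theorem}[Too few groups]\label{thm:few}
If $(K+1)\alpha<1$, there is $c=c(\alpha,K)>0$ such that every valid method has $\E[\Pb(\Ch\setminus C^*)]\ge c$ at every hierarchical i.i.d.\ law with continuous $F$. Hence a valid threshold rule has $\E[(\aD-\alpha)^2]\ge c^2$. Under \textnormal{(O)}, every valid method has $\Ex\ge c'(\alpha,K,\Lambda)>0$.
\end{theorem}

We can now describe the tradeoff between $K$ and $N$. Fix $\Pb$ satisfying (O). Consider the hierarchical i.i.d.\ laws with marginal $\Pb$, group size $N$, and intraclass correlation at most $\rho$. Let $\Ex^*(K,N,\rho)$ be the infimum, over valid methods, of the worst excess size in this class.

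\begin{corollary}[Minimax excess size]\label{cor:minimax}
Let $n=KN/(1+(N-1)\rho)$ and $A=\alpha(1-\alpha)\Lambda''(a)/2$. There are constants $0<c<C<\infty$, depending only on $\alpha$ and $\Pb$, such that the following hold for $N\ge1$ and $\rho\in[0,1]$.
\begin{enumerate}
\item[(a)] If $(K+1)\alpha<1$, then $\Ex^*\ge c$.
\item[(b)] If $(K+1)\alpha>1$, then $c/n\le\Ex^*\le C/n$.
\item[(c)] As $K\to\infty$, $n\Ex^*\to A$ uniformly in $N$ and $\rho$.
\item[(d)] If $\rho=0$ and $K$ is fixed with $(K+1)\alpha>1$, all limit points of $n\Ex^*$ as $N\to\infty$ lie in $[A,\,AK/(K-1)]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is Theorem~\ref{thm:few}, since only finitely many $K$ are involved. The upper bounds follow from Theorem~\ref{thm:efficient}. For (b), take the smallest $m$ with $(m+1)\alpha>1$. For (c), let $K\to\infty$ and then $m\to\infty$. For (d), take $m=K$.

For the lower bounds, let $\Pi=(1-\sqrt\rho)\Pb+\sqrt\rho\,\Pb(\cdot\mid B_0)$, where $B_0$ is $C^*$ with probability $a$ and its complement otherwise. Then $\E\Pi=\Pb$ and $\Var(\Pi(B))\le\rho\Pb(B)(1-\Pb(B))$ for all $B$, with equality at $B=C^*$. Hence $\sigma^2/K=a\alpha/n$, and~\eqref{eqn:regular} holds with $M=1/(a\alpha)$. Theorem~\ref{thm:lower} now gives the lower bounds in (c) and (d).

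In particular, there is $K_0$ such that $n\Ex^*\ge A/2$ for all $K\ge K_0$, $N$ and $\rho$. A method may ignore groups, so $\Ex^*$ is nonincreasing in $K$. This gives $n\Ex^*\ge A/(2K_0)$ for $K<K_0$, completing (b).
\end{proof}

Suppose a group costs $c_0$ and an observation costs one, so that the total cost is $K(c_0+N)$. The corollary says to maximize $n$ subject to $(K+1)\alpha>1$. Apart from this constraint and rounding, the solution is $N=\sqrt{c_0(1-\rho)/\rho}$, the classical optimal cluster size \citep{kish}. In contrast, the $1/K$ cost of HCP does not vanish as $N$ grows, whatever the value of $\neff$.

\section{Discussion}\label{sec:discussion}

The number of groups plays two separate roles in distribution-free prediction. It must reach $1/\alpha-1$ for efficient calibration to be possible at all. Beyond that point, the optimal rate depends on it only through the effective sample size.

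The results have limits. They concern the cost of calibration, with the score taken as given. For a learned score, the upper bounds compare with the oracle threshold for that score. We have not optimized the constants in X-HCP, and its cutoff $\delta_0$ is so small that the main branch needs very large samples. It establishes what is attainable, while D-HCP is the candidate for practical use. We have not evaluated either method empirically.

Two questions remain open. For fixed $K$, the optimal constant in Corollary~\ref{cor:minimax}(d) is known only within the factor $K/(K-1)$. At the boundary $(K+1)\alpha=1$, the bounds~\eqref{eqn:main} hold, but X-HCP may output the whole space, and we have not determined the optimal expected size for unbounded responses.

\appendix

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:simple}}

For $k\le K+1$, let $D_k$ and $T_k$ be the diameter and threshold in~\eqref{eqn:dhcp}, computed from the $K$ groups other than $k$. By exchangeability, the miscoverage equals
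\[
\E\Big[\frac1{K+1}\sum_{k=1}^{K+1}L_k(T_k)\Big].
\]

\paragraph{Coverage guarantee: lower bound.}
We show that $\sum_kL_k(T_k)\le(K+1)\alpha$ always. Let $k_0$ minimize $D_k$, and take $k\ne k_0$. Every pair of groups other than $\{k,k_0\}$ avoids $k$ or avoids $k_0$. The remaining pair can be compared through a third group. Hence $D^+\le D_k+D_{k_0}\le2D_k$. So for every $k\ne k_0$, the level defining $T_k$ is at least $a+c/K$, where $c=\min\{2D^+,2-\alpha\}$.

Let $t=\min_{k\ne k_0}T_k$, attained at $l\ne k_0$. If $t=+\infty$, the sum is at most $1\le(K+1)\alpha$. Otherwise $\sum_{j\ne l}L_j(t)\le K\alpha-c$, and so
\[
\sum_{k\ne k_0}L_k(T_k)\le\sum_{k\ne k_0}L_k(t)=\sum_{j\ne l}L_j(t)+L_l(t)-L_{k_0}(t)\le K\alpha-c+D^+ .
\]
The level defining $T_{k_0}$ is at least $a$, so $L_{k_0}(T_{k_0})\le\min\{1,\alpha+D^+\}$. Finally,
\[
D^++\min\{1,\alpha+D^+\}\le\alpha+\min\{2-\alpha,\,2D^+\}=\alpha+c .
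\]
Adding the bounds gives the claim.

\paragraph{Coverage guarantee: upper bound.}
Let $u=a+4D^+/K$. We show that $\sum_k\Fh_k(T_k)\le(K+1)u+D^+$. This is trivial if $u\ge1$. Otherwise every $T_k$ is a score from a group other than $k$, so $\Fh_k$ has no atom at $T_k$. Let $t=T_l$ be the largest threshold. Then $\sum_{k\ne l}\Fh_k(t-)\le Ku$, and hence $\Fh_l(t-)\le u+D^+$. The claim follows since $\Fh_k(T_k)=\Fh_k(T_k-)\le\Fh_k(t-)$ for every $k$. \qed

\subsection{Proof of Theorem~\ref{thm:valid}}

\paragraph{Properties of the discrepancy.}
The right side of~\eqref{eqn:d} is continuous and increasing in $\delta$. So the minimum in Definition~\ref{def:d} is attained, and~\eqref{eqn:d} holds for every $\delta\ge d(G,H)$.

\begin{lemma}\label{lem:d}
The following hold for any CDFs.
\begin{enumerate}
\item[(i)] $\|G-H\|_\infty\le d(G,H)\le1$.
\item[(ii)] If $H$ is an average of CDFs $H_i$, then $d(G,H)\le\max_id(G,H_i)$.
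\item[(iii)] If $d(G,H_1)\le\delta$ and $d(G,H_2)\le\delta$, then $d(H_1,H_2)\le3\delta$.
\item[(iv)] Suppose $d(G,H)\le\delta$, $H$ has finite support, and $G$ and $H$ have no common atom. For $u\in(0,1)$ let $e(u)=G(Q_u(H))-u$. Then
\[
|e(u)|\le\delta,\qquad |e(u)-e(a)|\le\delta\sqrt{|u-a|+\delta},
\]
and $|e(a)-(G-H)(t)|\le\delta\sqrt{\max\{\delta,|G(t)-a|\}}$ for every $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left side of~\eqref{eqn:d} is the difference between two probabilities of an interval, so $\delta=1$ is feasible. Letting $t'\to-\infty$ with $\delta=d(G,H)\le1$ completes (i). For (ii), average the inequalities~\eqref{eqn:d}, whose right side does not involve $H$.

For (iii), let $r=\max\{3\delta,|H_1(t)-a|,|H_1(t')-a|\}$. By (i), the maximum in~\eqref{eqn:d} is at most $r+\delta\le4r/3$. The increment of $H_1-H_2$ is therefore at most $2\delta\sqrt{4r/3}\le3\delta\sqrt r$ in absolute value.

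For (iv), the point $x=Q_u(H)$ is an atom of $H$, so $G(x-)=G(x)$. Since $H(x-)\le u\le H(x)$, the number $e(u)$ is a convex combination of $(G-H)(x-)$ and $(G-H)(x)$. Thus $|e(u)|\le\delta$, and $|G(x)-a|\le|u-a|+\delta$. Inequality~\eqref{eqn:d} extends to left limits, which gives the other two bounds.
\end{proof}

\paragraph{Applying hierarchical exchangeability.}
Extend the random ordering used to break ties to all $K+1$ groups, and replace each score by its rank in the resulting order, keeping ties within groups. This preserves exchangeability and the data point selected by the method. A test point covered in terms of ranks is also covered in terms of scores. We may therefore assume that no two groups share a score.

Since $(m+1)b\le K+1$, we can form a further block, with CDF $G_{m+1}$, from the test group and $b-1$ unused calibration groups. The threshold involves none of these $b$ groups, so exchangeability gives $\E[\Fh_{K+1}(T)]=\E[G_{m+1}(T)]$.

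For $k\le m+1$, run the method on the $m$ blocks other than $k$, and write $\delta_k,\beta_k,\gamma_k,w_k,T_k$ for the resulting quantities. Let $c_k$ be the expectation of $G_k(T_k)$ over $J$ and $U$. The blocks are exchangeable and the method treats them symmetrically, so
\begin{equation}\label{eqn:cbar}
\E[\Fh_{K+1}(T)]=\E[\bar c],\qquad \bar c=\frac1{m+1}\sum_{k=1}^{m+1}c_k .
\end{equation}
We prove that $\bar c\ge a$ always.

Let $\Delta=\max_{i,j\le m+1}d(G_i,G_j)$, and let $k_0$ minimize $\delta_k$. For $k\ne k_0$, each pair other than $\{k,k_0\}$ has discrepancy at most $\delta_k$. Lemma~\ref{lem:d}(iii), with a third block as $G$, handles the remaining pair. Thus
\begin{equation}\label{eqn:visible}
\Delta/3\le\delta_k\le\Delta\qquad\text{for all }k\ne k_0 .
\end{equation}

\paragraph{The case $\Delta>3\delta_0$.}
By~\eqref{eqn:visible}, every $k\ne k_0$ uses the safe branch. We must show that
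\[
\sum_k(1-c_k)\le(m+1)\alpha=1+(m+1)\lambda .
\]
If $\lambda=0$, only $k_0$ contributes, and we are done.

If $\lambda>0$, let $x_j=Q_{1-\lambda}(G_j)$, and let $l$ maximize $x_j$. Every $k\ne l$ that uses the safe branch has $T_k=x_l\ge x_k$, so $1-c_k\le\lambda$. If $k_0=l$ or $\delta_{k_0}>\delta_0$, this covers all $k\ne l$, and the sum is at most $1+m\lambda$.

Otherwise $k_0\ne l$ and $\delta_{k_0}\le\delta_0\le\lambda$. Choose $j\notin\{k_0,l\}$. Then $T_l\ge x_j$ and $\|G_l-G_j\|_\infty\le\delta_{k_0}\le\lambda$, so $1-c_l\le2\lambda$. The sum is at most $1+2\lambda+(m-1)\lambda$, as required.

\paragraph{The case $\Delta\le3\delta_0$: the cross-validation error.}
Now $w_k\le\Delta^{2/3}\le1/(m+100)$ for all $k$, and $w_k>0$ because the blocks have distinct atoms. Hence $0<a-w_k$ and $a+w_k<1-\lambda$. It follows that every threshold the main branch could produce is at most the safe threshold. So it suffices to prove $\bar c\ge a$ when every $k$ is made to use the main branch.

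We first bound $\beta$ for any $m$ blocks $G_1,\dots,G_m$ with maximal discrepancy $\delta$. Let $t_j=Q_a(\bar G_{-j})$. By Lemma~\ref{lem:d}(ii) and (iv), $|G_1(t_1)-a|\le\delta$, and so $|G_j(t_1)-a|\le2\delta$ for every $j$. The last bound in (iv) gives
\[
\big|G_j(t_j)-a-(G_j-\bar G_{-j})(t_1)\big|\le\sqrt2\,\delta^{3/2}.
\]
The functions $G_j-\bar G_{-j}$ sum to zero, so $|\beta|\le\sqrt2\,\delta^{3/2}$. Applying this to each run, the probability of shifting the level satisfies
\begin{equation}\label{eqn:pi}
\pi_k:=\frac{|\gamma_k|}{w_k}\le\delta_k^{5/6}\big(\sqrt2+50\,\delta_k^{2/3}\big)\le2\,\delta_k^{5/6}\le1 .
\end{equation}

\paragraph{The case $\Delta\le3\delta_0$: cancellation.}
For $j\ne k$, let $H_{jk}=H_{kj}$ be the average of the $m-1$ blocks other than $j$ and $k$. Put $e_{kj}(u)=G_k(Q_u(H_{jk}))-u$ and $u_k=a+\operatorname{sign}(\gamma_k)w_k$. The random level in run $k$ has mean $a+\gamma_k$, so
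\[
c_k=a+\gamma_k+\frac1m\sum_{j\ne k}\Big[e_{kj}(a)+\pi_k\big(e_{kj}(u_k)-e_{kj}(a)\big)\Big],
\qquad
\beta_k=-\frac1m\sum_{j\ne k}e_{jk}(a).
\]
On summing over $k$, the terms $\beta_k$ cancel the terms $m^{-1}\sum_{j\ne k}e_{kj}(a)$ exactly. By Lemma~\ref{lem:d}(iv) and~\eqref{eqn:pi},
\[
\pi_k\,|e_{kj}(u_k)-e_{kj}(a)|\le2\Delta^{5/6}\cdot\Delta\sqrt{2\Delta^{2/3}}\le3\Delta^{13/6}.
\]
Therefore
\begin{equation}\label{eqn:cancel}
\Big|\bar c-a-\frac{50}{m+1}\sum_{k=1}^{m+1}\delta_k^{13/6}\Big|\le3\Delta^{13/6}.
\end{equation}
Using~\eqref{eqn:visible}, $m\ge2$ and $3^{13/6}<11$, we get
\[
\frac{50}{m+1}\sum_{k=1}^{m+1}\delta_k^{13/6}\ge50\cdot\frac23\cdot\frac{\Delta^{13/6}}{11}\ge3\Delta^{13/6}.
\]
Hence $\bar c\ge a$. \qed

\subsection{Proof of Theorem~\ref{thm:efficient}}

Let $v=\kappa/b$, so that $\Var(G_j(I))\le vF(I)$ for every interval $I$. Since $b\ge K/(2m+2)$, we have $v\le(2m+2)/\neff$. Because $\E\Fh_k=F$, any fixed $F$-null set almost surely contains no score. In particular, independent groups almost surely share no score.

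\paragraph{A moment bound for the discrepancy.}

\begin{lemma}\label{lem:moment}
For a universal constant $C$, $\ \eta:=\E[d(F,G_1)^{13/6}]\le Cv\,(\zeta/b)^{1/56}$.
\end{lemma}

\begin{proof}
By applying $F$ to the scores, we may assume that $F$ is uniform on $[0,1]$. Write $g=G_1-F$, and fix $x\in(0,1)$. We give two bounds on $\PP{d(F,G_1)>x}$.

If $d(F,G_1)>x$, then~\eqref{eqn:d} fails with $\delta=x$ for some $t,t'$. Round the maximum in~\eqref{eqn:d} up to the nearest number $r$ of the form $2^{-i}$. Then $r\in[x,1]$, and the oscillation of $g$ on $I_r=[a-r,a+r]\cap[0,1]$ exceeds $x\sqrt{r/2}$.

Divide $I_r$ into $2^\ell$ equal cells, where $\ell=\lceil\log_2(16/x)\rceil$, and call the endpoints $t_0<t_1<\cdots$. Each cell has length at most $x\sqrt r/8$. Since $G_1$ is monotone, restricting to the grid reduces the oscillation by at most twice this length. Hence $\max_i|g(t_i)-g(t_0)|>x\sqrt r/5$.

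Each interval $(t_0,t_i]$ is a disjoint union of dyadic subintervals of $I_r$, with at most one from each of the $\ell+1$ levels. At each level, the variances of the increments of $g$ sum to at most $2rv$. By Cauchy--Schwarz,
\[
\E\big[\max_i|g(t_i)-g(t_0)|^2\big]\le2rv(\ell+1)^2 .
\]
Markov's inequality and a union bound over the at most $1+\log_2(1/x)$ values of $r$ give
\begin{equation}\label{eqn:tail1}
\PP{d(F,G_1)>x}\le Cv\,x^{-2}\log^3(2/x).
\end{equation}

Next, $d(F,G_1)>x$ implies $\|g\|_\infty>x^{3/2}/2$. By monotonicity, $|g|>x^{3/2}/4$ at some point of a fixed grid of at most $Cx^{-3/2}$ points. Each $g(t)$ is an average of $b$ centered i.i.d.\ variables, so
\[
\E[g(t)^4]\le3v^2+b^{-3}\,\E[(\Fh_1(t)-F(t))^4]\le3v\zeta/b .
\]
A union bound gives
\begin{equation}\label{eqn:tail2}
\PP{d(F,G_1)>x}\le Cv\,(\zeta/b)\,x^{-15/2}.
\end{equation}

For $z\in(0,1]$, integrate~\eqref{eqn:tail1} up to $z$, and use~\eqref{eqn:tail2} and $d\le1$ beyond $z$:
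\[
\eta\le Cv\int_0^zx^{-5/6}\log^3(2/x)\,dx+Cv(\zeta/b)z^{-15/2}\le Cv\big(z^{1/7}+(\zeta/b)z^{-15/2}\big).
\]
Taking $z=(\zeta/(2b))^{1/8}$ proves the lemma.
\end{proof}

From here on, constants may depend on $\alpha$ and $m$. Thus $\eta\le C\epsilon/\neff$. Let $\xi=\max_{j\le m+1}d(F,G_j)$. Then $\E[\xi^{13/6}]\le(m+1)\eta$, and $\delta\le\Delta\le3\xi$ by Lemma~\ref{lem:d}(iii). Write $\Gamma=F(T)-a=\alpha-\aD$.

\paragraph{Overcoverage.}
If $\Delta\le\delta_0$, every run uses the main branch, and~\eqref{eqn:cancel} gives $\bar c\le a+53\Delta^{13/6}$. Otherwise $\bar c\le1\le a+(\Delta/\delta_0)^{13/6}$. By~\eqref{eqn:cbar} and Theorem~\ref{thm:valid}, $0\le\E[\Gamma]\le C\eta$.

\paragraph{Mean squared error.}
Let $V=(F-\bar G_{-J})(Q_a(F))$. Then $|V|\le\xi$ and $\E[V^2]=\sigma^2/((m-1)b)$. We apply Lemma~\ref{lem:d}(iv) with $G=F$, $H=\bar G_{-J}$ and $\xi$ in place of $\delta$. There are three possibilities.
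\begin{itemize}
\item In the main branch with $U=a$, we have $|\Gamma-V|\le\xi^{3/2}$.
\item In the main branch with $U\ne a$, we have $|\Gamma|\le w+\xi\le C\xi^{2/3}$. By~\eqref{eqn:pi}, this has probability at most $C\xi^{5/6}$ given the data.
\item In the safe branch, $\xi>\delta_0/3$ and $|\Gamma|\le1$.
\end{itemize}
Each contributes at most $C\xi^{13/6}$ to the conditional expectation of $(\Gamma-V)^2$. Hence $\E[(\Gamma-V)^2]\le C\eta$, and the triangle inequality in $L^2$ gives the second bound of the theorem.

In all three cases $|\Gamma|\le C\xi^{2/3}$. So for each $h>0$,
\begin{equation}\label{eqn:far}
\PP{|\Gamma|>h}\le C_h\,\eta .
\end{equation}

\paragraph{Expected size.}
Assume $\lambda>0$ and (S), and let constants also depend on $\Lambda$. Now $T$ is a calibration score, so $T=Q_{F(T)}(F)$ and $|\Ch|=\Lambda(a+\Gamma)$ almost surely.

We first control the upper tail. Recall that $T\le T_{\rm safe}$. For $0<x\le\lambda/2$, the event $F(T)>1-x$ therefore forces some block to put mass more than $\lambda$ above $Q_{1-x}(F)$. This mass has mean $x$ and variance at most $vx$. By Chebyshev's inequality,
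\[
\PP{F(T)>1-x}\le4mvx/\lambda^2 .
\]
Since $\Lambda$ is nonnegative and nondecreasing, integrating over its level sets gives, for $0<h\le\lambda/2$,
\[
\E\big[\Lambda(F(T));\,F(T)>1-h\big]\le Cv\int_{1-h}^1\Lambda(u)\,du .
\]

Write $\Lambda(a+y)=\Lambda(a)+\Lambda'(a)y+\frac12\Lambda''(a)y^2+R(y)$. For $|y|\le h$ we have $|R(y)|\le\phi(h)y^2$, where $\phi(h)$ is finite and tends to zero with $h$. For $a+y\le1-h$, $R(y)$ is bounded by a constant depending on $h$. For larger $y$, $|R(y)|\le C+\Lambda(a+y)$. Combining these facts with~\eqref{eqn:far} and $\E[\Gamma^2]\le Cv$,
\[
\E|R(\Gamma)|\le Cv\Big(\phi(h)+\int_{1-h}^1\Lambda(u)\,du\Big)+C_h\,\eta .
\]
Finally,
\[
\Ex=\Lambda'(a)\E[\Gamma]+\tfrac12\Lambda''(a)\E[\Gamma^2]+\E[R(\Gamma)].
\]
Taking $h=\lambda/2$ gives $\Ex\le C'/\neff$. Letting $\zeta/K\to0$ and then $h\to0$ gives~\eqref{eqn:size}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

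\paragraph{The size of an arbitrary band.}
Under (O), every band satisfies $|B|\ge\int_Bs\,d\Pb$, with equality if $p>0$ on $B$. Hence $\Lambda(u)=\int_0^uQ_x(F)\,dx$ is convex, and $\Lambda'(a)>0$. Define
\[
\Psi(y)=\Lambda(a+y)-\Lambda(a)-\Lambda'(a)y,\qquad y\in[-a,\alpha].
\]
This function is nonnegative, and nondecreasing in $|y|$ on each side of zero. Also $\Psi(y)/y^2\to\Lambda''(a)/2>0$ as $y\to0$. So $\Psi(y)\ge c_\Lambda y^2$ on its whole domain, for some $c_\Lambda>0$.

Let $x_+=\Pb(\Ch\setminus C^*)$, $x_-=\Pb(C^*\setminus\Ch)$, and $\Gamma=x_+-x_-=\Pb(\Ch)-a$. Given $x_+$ and $x_-$, the integral $\int_{\Ch}s\,d\Pb$ is smallest when we add the lowest scores outside $C^*$ and remove the highest scores inside it. Therefore
\begin{equation}\label{eqn:bathtub}
|\Ch|-\Lambda(a)\ \ge\ \Lambda'(a)\Gamma+\Psi(x_+)+\Psi(-x_-)\ \ge\ \Lambda'(a)\Gamma+\Psi(\Gamma).
\end{equation}

\paragraph{Preliminary estimates.}
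In this proof put $v=\sigma^2/K$. Applying~\eqref{eqn:regular} to $\{s\in I\}$ and its complement gives $\kappa\le2M\sigma^2$, so $v>0$. Also $v\le\zeta/K\to0$.

By passing to a subsequence, we may assume $\Ex=O(v)$. Validity gives $\E[\Gamma]\ge0$, so~\eqref{eqn:bathtub} implies
\begin{equation}\label{eqn:apriori}
\E[\Gamma]=O(v),\qquad \E[x_+^2+x_-^2]=O(v),\qquad \E[\Gamma^2]=O(v).
\end{equation}
Let $H_k=\Ph_k(C^*)-a\in[-1,1]$ and $\bar H=K^{-1}\sum_{k\le K}H_k$. We have $\E[H_1^4]\le\zeta\kappa\le2M\zeta\sigma^2$. Hence
\begin{equation}\label{eqn:fourth}
\E[\bar H^2]=v,\qquad \E[\bar H^4]\le3v^2+K^{-3}\,\E[H_1^4]=o(v).
\end{equation}

\paragraph{A change of measure.}
Fix $R>0$ and set $\theta=R/K$. In this step and the next, constants may depend on $R$ and $M$. Let $P_\theta$ be the law of a group with density
\[
\omega_k=\exp(-\theta H_k)/z,\qquad z=\E[\exp(-\theta H_1)],
\]
with respect to $P$. Given $(\Pi_k,N_k)$, this density is proportional to the product over $i$ of $\exp(-\theta\,\mathbf 1\{Z_{k,i}\in C^*\}/N_k)$. The members of a group therefore remain conditionally i.i.d., and $P_\theta$ is a hierarchical i.i.d.\ law.

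Jensen's inequality and a Taylor expansion give $1\le z\le1+C\theta^2\sigma^2$, and then $|\omega_1-1+\theta H_1|\le C\theta^2(H_1^2+\sigma^2)$. Since $\theta\sqrt\zeta\to0$,
\begin{equation}\label{eqn:omega}
\|\omega_1-1+\theta H_1\|_{L^2}\le C\theta^2\sigma\sqrt\zeta=o(\theta\sigma).
\end{equation}
The likelihood ratio of the calibration data is $W=z^{-K}\exp(-R\bar H)$. As $1\le z^K\le1+Cv$, it satisfies
\begin{equation}\label{eqn:W}
W\le\exp(R),\qquad |W-1+R\bar H|\le C(\bar H^2+v).
\end{equation}

\paragraph{Applying validity.}
Under $P_\theta$, the test point lies in a fixed band $B$ with probability $\Pb(B)+\Cov(\Ph_1(B),\omega_1)$. Write
\[
\Ph_1(B)=a+H_1+\Ph_1(B\setminus C^*)-\Ph_1(C^*\setminus B).
\]
By~\eqref{eqn:omega}, $\Cov(H_1,\omega_1)=-\theta\sigma^2(1+o(1))=-Rv+o(v)$. By~\eqref{eqn:regular} and~\eqref{eqn:omega}, $|\Cov(\Ph_1(B'),\omega_1)|\le Cv\sqrt{\Pb(B')}$ for every $B'$. Validity at $P_\theta$ thus gives
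\[
0\le\E[W\Gamma]-Rv+o(v)+Cv\,\E\big[W(\sqrt{x_+}+\sqrt{x_-})\big].
\]
The last term is $o(v)$ by~\eqref{eqn:apriori} and~\eqref{eqn:W}. By~\eqref{eqn:apriori},~\eqref{eqn:fourth},~\eqref{eqn:W} and Cauchy--Schwarz,
\[
\E[W\Gamma]=\E[\Gamma]-R\,\E[\bar H\Gamma]+o(v).
\]
Hence $-\E[\bar H\Gamma]\ge v-\E[\Gamma]/R-o(v)$. The bound $\E[\Gamma]=O(v)$ does not depend on $R$, and $R$ is arbitrary. We conclude that
\[
-\E[\bar H\Gamma]\ge(1-o(1))\,v .
\]

\paragraph{The constant.}
Fix $h>0$. By H\"older's inequality,~\eqref{eqn:apriori} and~\eqref{eqn:fourth},
\[
\E\big[|\bar H\Gamma|;\,|\Gamma|>h\big]\le\E[\bar H^4]^{1/4}\,\PP{|\Gamma|>h}^{3/4}=o(v).
\]
Cauchy--Schwarz on the remaining event gives $\E[\Gamma^2;|\Gamma|\le h]\ge(1-o(1))v$. By~\eqref{eqn:bathtub} and $\E[\Gamma]\ge0$,
\[
\liminf\ \Ex/v\ \ge\ \inf_{0<|y|\le h}\Psi(y)/y^2 .
\]
Letting $h\to0$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:few}}

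Let $x_+=\Pb(\Ch\setminus C^*)$. For $h\in(0,1)$, define a new hierarchical i.i.d.\ law by replacing each $\Pi_k$, independently with probability $h$, by $\Pb(\cdot\mid\mathcal{Z}\setminus C^*)$.

With probability $(1-h)^K$, no calibration group is replaced, and then $\Ch$ has its original distribution. An unreplaced test point is missed with probability at least $\alpha-x_+$. A replaced one is missed with probability $1-x_+/\alpha$. Validity at the new law gives
\[
\alpha\ge g(h)\Big(1-\frac{\E[x_+]}{\alpha}\Big),\qquad g(h)=(1-h)^K\big(\alpha+h(1-\alpha)\big),
\]
where the expectation is under the original law.

We have $g(0)=\alpha$ and $g'(0)=1-(K+1)\alpha>0$. Hence
\[
\E[x_+]\ge c:=\alpha\Big(1-\frac{\alpha}{\max_hg(h)}\Big)>0 .
\]
For a threshold rule, $x_+=\max\{\alpha-\aD,0\}$, so $\E[(\aD-\alpha)^2]\ge c^2$. Under (O),~\eqref{eqn:bathtub} and validity give $\Ex\ge c_\Lambda\E[x_+^2]\ge c_\Lambda c^2$. \qed

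\end{document}
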